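\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times,amssymb,tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\ttop}{\mathrm{top}}
\newcommand{\Embed}{\mathfrak{N}}

\title[Double counting of oriented and non-oriented maps]
{Double counting of oriented maps \\ and weighted non-oriented maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czyżewska-Jankowska and Śniady proved that the rooted \emph{oriented} maps
with a given bicolored graph are as many as the rooted \emph{non-oriented}
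one-face maps with this graph, the latter counted with a weight which measures
non-orientability. We prove their theorem by a single double counting.
If the graph has $v$ vertices, then twisting the edges of an oriented map in
all possible ways yields total weight $2^{v-1}$, and each non-oriented map is
produced $2^{v-1}$ times. Their bijection and their application to Jack
characters follow as short corollaries.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Prologue}

We begin with the statement, which is due to Czyżewska-Jankowska and Śniady
\cite{CJS}, and with the idea of the new proof. The comparison with earlier
work is left for Section~\ref{sec:history}.

\subsection{Maps and ribbon graphs}

A \emph{map} is a surface with boundary built from finitely many black and
white discs (the \emph{vertices}) and from rectangles (the \emph{edges}, or
\emph{ribbons}). One end of each ribbon is glued to an arc on the boundary of
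a black disc, the opposite end to an arc on the boundary of a white disc, and
all these arcs are disjoint. The two free sides of a ribbon are its
\emph{edge-sides}. The boundary circles of the surface are the \emph{faces};
capping them with discs gives the usual picture of a graph drawn on a closed
surface. We write $G(M)$ for the underlying bicolored graph of $M$ and $v(M)$
for the number of its vertices.

An \emph{oriented} map comes with an orientation of its surface.
A \emph{non-oriented} map carries no such structure, and may or may not be
orientable.

\subsection{Top-degree histories and the weight}

A \emph{history} of a map is a linear order $\prec$ on its edges. We regard it
as the order in which the ribbons are to be removed.

\begin{definition}
\label{def:weight}
The pair $(M,\prec)$ is \emph{top-degree} if, at the start and after each
removal, every connected component has exactly one face. The weight
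$\mon^{\ttop}_M$ is the proportion of the histories $\prec$ of $M$ for which
$(M,\prec)$ is top-degree.
\end{definition}

We keep the discs which become isolated, whereas \cite{CJS} discards them.
Such a disc is a component with one face, so the weight is the same.

\begin{example}[{cf.\ \cite[Example 0.2]{CJS}}]
\label{ex:klein}
Join two discs in the plane by three parallel ribbons, and give two of the
ribbons a half-twist. This map has one face. Removing the flat ribbon first
leaves an annulus, which has two faces. Removing one of the other two leaves a
M\"obius band, and after it only discs. The weight is therefore $\frac23$.
\end{example}

\subsection{Rooted maps}

The \emph{root} of an oriented map is a distinguished edge; the root of a
non-oriented map is a distinguished edge-side. Maps are unlabeled: we count
them up to homeomorphisms which respect the discs, the ribbons, the colors,
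the root and, if there is one, the orientation.

\subsection{The main result}

\begin{theorem}[{\cite[Theorem 0.3]{CJS}}]
\label{thm:main}
For each $n\geq 1$ we have the equality of formal linear combinations of
bicolored graphs
\begin{equation}
\label{eq:main}
\sum_{O} G(O)=\sum_{M}\mon^{\ttop}_M\; G(M).
\end{equation}
Here $O$ ranges over the rooted, connected, oriented maps with $n$ edges and
any number of faces, and $M$ ranges over the rooted non-oriented maps with $n$
edges and one face.
\end{theorem}

We do not try to match the maps on the two sides. Instead we twist
\emph{every} set of ribbons of every oriented map, and the number $2^{v-1}$
turns up twice. It appears once because a spanning tree has $v-1$ edges, and
once because $v-1$ discs can be oriented freely. The two factors cancel.

\subsection{Overview}

Sections~\ref{sec:nonoriented} and~\ref{sec:oriented} contain one lemma each,
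and Section~\ref{sec:proof} combines them. This is the whole proof, and it
uses no outside result. Sections~\ref{sec:history} and~\ref{sec:series} give
the history of the problem and the application to Jack characters.

\section{Non-oriented maps}
\label{sec:nonoriented}

\subsection{Twists}

To \emph{twist} a ribbon is to detach its white end and glue it back to the
same arc in the opposite direction. For a set $S$ of edges of $M$, let $M^S$
be the map obtained by twisting each ribbon of $S$. It has the same discs,
arcs and underlying graph as $M$, and $(M^S)^S=M$.

\subsection{The total weight of all twists}

\begin{lemma}
\label{lem:twists}
For each connected map $M$,
\[ \sum_{S}\mon^{\ttop}_{M^S}=2^{v(M)-1}, \]
where $S$ ranges over all sets of edges of $M$.
\end{lemma}

\begin{proof}
It suffices to fix a history $\prec$ and to show that $(M^S,\prec)$ is
top-degree for exactly $2^{v(M)-1}$ sets $S$; the lemma is the average of this
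statement over $\prec$.

Run the history backwards. Start from the bare discs and attach the ribbons
one at a time, deciding for each whether it belongs to $S$. We count the
sequences of decisions along which every component keeps a single boundary
circle.

Suppose that this is so up to now. Let $a,a'$ be the endpoints of the black
arc of the next ribbon, and $b,b'$ those of its white arc. According to our
decision, its edge-sides are either $ab,\ a'b'$ or $ab',\ a'b$. Attaching the
ribbon erases the two arcs from the circle or circles which contain them. This
leaves two paths, which the edge-sides close up (Figure~\ref{fig:cases}).
\begin{itemize}
\item[(i)] \emph{The arcs lie in different components.} The paths join $a$ to
$a'$ and $b$ to $b'$. \emph{Both} decisions give a single circle.
\item[(ii)] \emph{The arcs lie in the same component}, hence on the same
circle. Up to exchanging the names $b$ and $b'$, the paths join $a$ to $b$ and
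$a'$ to $b'$. The edge-sides $ab,\ a'b'$ give two circles, and $ab',\ a'b$
give one. \emph{Exactly one} decision is allowed.
\end{itemize}
The number of components falls from $v(M)$ to $1$, and it falls by one
precisely in case (i). So, whatever we decide, there are $v(M)-1$ steps with
two choices, and all other steps have one.
\end{proof}

\newcommand{\panel}[4]{%
\begin{scope}[xshift=#1]
\coordinate (a) at (0,1);   \coordinate (aa) at (0,0);
\coordinate (b) at (1.3,1); \coordinate (bb) at (1.3,0);
\draw[dashed] #2;
\draw[very thick] #3;
\node[above left] at (a) {$a$};  \node[below left] at (aa) {$a'$};
\node[above right] at (b) {$b$}; \node[below right] at (bb) {$b'$};
\node at (0.65,-1) {#4};
\end{scope}}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\footnotesize
\panel{0cm}{(a) to[out=180,in=180] (aa) (b) to[out=0,in=0] (bb)}
  {(a)--(b) (aa)--(bb)}{(i) one circle}
\panel{3.1cm}{(a) to[out=180,in=180] (aa) (b) to[out=0,in=0] (bb)}
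  {(a)--(bb) (aa)--(b)}{(i) one circle}
\panel{6.2cm}{(a) to[out=90,in=90] (b) (aa) to[out=270,in=270] (bb)}
  {(a)--(b) (aa)--(bb)}{(ii) two circles}
\panel{9.3cm}{(a) to[out=90,in=90] (b) (aa) to[out=270,in=270] (bb)}
  {(a)--(bb) (aa)--(b)}{(ii) one circle}
\end{tikzpicture}
\caption{Attaching a ribbon. The two paths are dashed and the new edge-sides
are solid.}
\label{fig:cases}
\end{figure}

\begin{example}
Let $M$ consist of two discs and three flat parallel ribbons. The three sets
$S$ of size $2$ have weight $\frac23$ each, by Example~\ref{ex:klein}. The
other five sets have weight $0$. The total is $2$, as predicted.
\end{example}

\section{Oriented maps}
\label{sec:oriented}

\subsection{From an oriented map to non-oriented ones}

An orientation of a disc directs each arc on its boundary. In a rooted
oriented map $O$, mark the side of the root edge which starts at the initial
point of its black arc. Twists do not move the black ends of ribbons, so this
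edge-side makes each $O^S$ a rooted non-oriented map.

\subsection{The multiplicity of a non-oriented map}

\begin{lemma}
\label{lem:fibres}
Each rooted, connected, non-oriented map $M$ equals $O^S$ for exactly
$2^{v(M)-1}$ pairs $(O,S)$, where $O$ is a rooted, connected, oriented map and
$S$ is a set of its edges.
\end{lemma}

\begin{proof}
A \emph{framing} of $M$ is a choice of an orientation of each disc, such that
the root edge-side starts at the initial point of its black arc. This
condition concerns one disc only, so there are $2^{v(M)-1}$ framings. Call a
ribbon of a framed map \emph{coherent} if the orientations of its two discs
extend to an orientation of their union with the ribbon. A twist turns a
coherent ribbon into an incoherent one and vice versa.

A rooted oriented map is the same thing as a framed map with all ribbons
coherent. Thus $O^S$ is a framed map whose set of incoherent ribbons is $S$.
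Conversely, any framed map gives a pair $(O,S)$: let $S$ be its set of
incoherent ribbons, and twist them. These two operations are mutually inverse.

Finally, no two framings of $M$, and no two sets of edges of $O$, are
identified by a symmetry. Indeed, an automorphism which fixes an edge-side
also fixes the other side of the same ribbon, and the next edge-side along the
boundary at the black end and at the white end. By connectedness, an
automorphism which fixes the root edge-side fixes all edge-sides. Hence it
fixes every ribbon, every disc and the direction of every arc.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

\subsection{The double counting}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A map with one face is connected, and a connected map with several faces has
weight zero. So on the right-hand side of \eqref{eq:main} we may sum over all
rooted, connected, non-oriented maps with $n$ edges. Since $G(O^S)=G(O)$,
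Lemma~\ref{lem:fibres} and then Lemma~\ref{lem:twists} give
\[
\sum_M \mon^{\ttop}_M\, G(M)
=\sum_O \frac{1}{2^{v(O)-1}}\sum_S \mon^{\ttop}_{O^S}\, G(O)
=\sum_O G(O). \qedhere
\]
\end{proof}

\subsection{The bijection}

The theorem is now proved, but the same argument also gives a bijection.
For a connected map with a history, let $T$ be the set of edges which fall
under case (i). It is a spanning tree which depends only on the graph and the
history.

\begin{corollary}
\label{cor:bijection}
Given a rooted, connected, oriented map $O$ with a history $\prec$, there is a
unique set of edges $S$, disjoint from $T$, such that $(O^S,\prec)$ is
top-degree. The correspondence $(O,\prec)\mapsto(O^S,\prec)$ preserves the
underlying graph and is a bijection onto the set of top-degree pairs
$(M,\prec)$ with $M$ rooted and with one face.
\end{corollary}

\begin{proof}
In the proof of Lemma~\ref{lem:twists} the decisions on $T$ are free and all
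others are forced; this gives $S$. Conversely, $(M,\prec)$ has exactly one
framing in which all ribbons of $T$ are coherent, obtained by propagating the
orientation along $T$ from the black disc of the root. By the proof of
Lemma~\ref{lem:fibres}, it comes from exactly one triple $(O,S,\prec)$ with
$S\cap T=\emptyset$.
\end{proof}

\section{Background and history of the result}
\label{sec:history}

\subsection{The original proof}

The proof in \cite{CJS} works with labeled maps, encoded by pairs of
permutations and by triples of pairings. Two ``edge liberation'' results
\cite[Propositions 1.3 and 2.2]{CJS} convert the two sides of \eqref{eq:main}
into sums over maps with labeled edge-sides. On the left this brings in a
third class of maps, orientable but not oriented. The two sums are then
matched by a bijection \cite[Theorem 1.8]{CJS}, built by recursion on the
edges, which at each step transfers the earlier twists to a larger map and
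tests orientability. Its inverse needs a second recursion, omitted there as
analogous.

The double counting needs no labels, no third class of maps, no test of
orientability and no recursively defined bijection. The reason is that a sum
over all twists does not have to know \emph{which} twist is the right one.

Twisting is the tool of \cite{CJS} as well, and the alternative (i)--(ii) is
the top-degree half of \cite[Lemma 1.7]{CJS}; we reproved it above. The
bijection of Corollary~\ref{cor:bijection} is the inverse of theirs in rooted
form, since both twist only the edges outside $T$.

\subsection{Twists in topological graph theory}

Lemma~\ref{lem:fibres} is the rooted form of the classical description of a
map by a rotation system with signed edges, up to flips of vertices; see
\cite{GT} or \cite[Lemma 1]{BC}. The maps $M^S$ are known as \emph{partial
Petrials} \cite{EMM}, and Gross, Mansour and Tucker \cite{GMT} enumerate them
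by genus. What we add is the identity of Lemma~\ref{lem:twists} and its
cancellation against Lemma~\ref{lem:fibres}. We have not seen this argument
elsewhere.

\subsection{The $b$-conjecture}

Comparing the two ways of attaching a ribbon is also central to the measures
of non-orientability of La Croix \cite{LC} and of Chapuy and Dołęga \cite{CD}.
The closest relative of Theorem~\ref{thm:main} in this area is due to Dołęga
\cite{Dol}. It is a bijection between rooted orientable maps and
\emph{unhandled} one-face maps. There the edges are removed in an order
dictated by the root, rather than at random.

\subsection{Jack characters}

Let $\Ch_n$ be the Jack character of a one-part partition, normalized as in
\cite{Sn}. It is a function on Young diagrams which depends on a parameter
$A=\sqrt{\alpha}$. Put $\gamma=A^{-1}-A$.

Let $G$ be a bicolored graph with $v_\circ$ white and $v_\bullet$ black
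vertices, none of them isolated. Let $N_G(\lambda)$ count the assignments of
columns to the white vertices and rows to the black ones which send every edge
to a box of the diagram $\lambda$. Set
$\Embed_G=A^{v_\circ}(-A)^{-v_\bullet}N_G$.

Consider diagrams with $Ap_i$ rows of length $q_i/A$ for $i=1,\dots,\ell$,
where the lengths weakly decrease. If a function is given on such diagrams,
for each $\ell$, by a polynomial in $\gamma$, the $p_i$ and the $q_i$, then its
\emph{degree} and its \emph{homogeneous parts} are those of this \emph{Stanley
polynomial}. The superscript ``top'' denotes the part of degree $n+1$. The
following result is needed only for the application.

\begin{theorem}[{Śniady \cite{Sn}, as stated in \cite[Theorem 4.4]{CJS}}]
\label{thm:sniady}
The character $\Ch_n$ has degree $n+1$, and
\[ \Ch_n^{\ttop}=-\sum_O\gamma^{\,n+1-v(O)}\,\Embed_{G(O)}, \]
with $O$ as in Theorem~\ref{thm:main}.
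\end{theorem}

Dołęga, F\'eray and Śniady \cite{DFS} introduced a polynomial
$\mon_M(\gamma)$, recalled below, and the \emph{orientability generating
series}
\[ \widehat{\Ch}_n=-\sum_M\mon_M(\gamma)\,\Embed_{G(M)}, \]
with $M$ as in Theorem~\ref{thm:main}. (Equivalently, one sums over the
pairings of the sides of a fixed bicolored $2n$-gon, since the root determines
a numbering of the sides of the face.) The second main result of \cite{CJS}
compares the two functions.

\begin{theorem}[{\cite[Theorem 4.3]{CJS}}]
\label{thm:second}
For each $n\geq1$ we have $\widehat{\Ch}_n^{\ttop}=\Ch_n^{\ttop}$.
\end{theorem}

\section{Top-degree of the orientability generating series}
\label{sec:series}

\subsection{The measure of non-orientability}

An edge is an \emph{interface} if its sides belong to different faces.
Otherwise a walk around its face passes along it twice. The edge is then
\emph{straight} if the two passages have opposite directions, and
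\emph{twisted} if they have the same direction. Give these three types the
factors $\frac12$, $1$ and $\gamma$, respectively. Let $\mon_{M,\prec}$ be the
product of the factors of all edges, each taken just before its removal, and
let $\mon_M(\gamma)$ be the average of $\mon_{M,\prec}$ over all histories.

\begin{proposition}[{cf.\ \cite[Proposition 5.4]{CJS}}]
\label{prop:leading}
Let $M$ have $n$ edges and one face. Then $\mon_M(\gamma)$ has degree at most
$n+1-v(M)$, and its coefficient in this degree is $\mon^{\ttop}_M$.
\end{proposition}

\begin{proof}
Run a history backwards and read the types off Figure~\ref{fig:cases}.
A ribbon attached to two different circles merges them and is straight.
A ribbon attached to a single circle either splits it and is an interface, or
keeps it whole and is twisted.

The $v(M)-1$ edges of $T$ are therefore straight. So the monomial
$\mon_{M,\prec}$ has degree at most $n+1-v(M)$. Equality holds exactly when
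all edges outside $T$ are twisted, and then the coefficient is $1$. If they
are all twisted, then no step changes the number of faces minus the number of
components, so the pair is top-degree. Conversely, in a top-degree pair each
edge outside $T$ is attached to a single circle and keeps it whole, so it is
twisted. Averaging over the histories completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:second}}

\begin{proof}
Choose first the rows of the black vertices and then the columns of the white
ones. This gives
\[
\Embed_G=(-1)^{v_\bullet}\sum_{f}\ \prod_{x\text{ black}}p_{f(x)}
\prod_{y\text{ white}}q_{\max\{f(x)\,:\,x\text{ adjacent to }y\}},
\]
where $f$ ranges over the functions from the black vertices to
$\{1,\dots,\ell\}$. Hence $\Embed_G$ is homogeneous of degree
$v_\circ+v_\bullet$. By Proposition~\ref{prop:leading}, the series
$\widehat{\Ch}_n$ has degree at most $n+1$, and
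\[
\widehat{\Ch}_n^{\ttop}
=-\sum_M\mon^{\ttop}_M\,\gamma^{\,n+1-v(M)}\,\Embed_{G(M)}.
\]
Apply the linear map $G\mapsto-\gamma^{\,n+1-v_\circ-v_\bullet}\,\Embed_G$ to
\eqref{eq:main}. The right-hand side becomes $\widehat{\Ch}_n^{\ttop}$, and by
Theorem~\ref{thm:sniady} the left-hand side becomes $\Ch_n^{\ttop}$.
\end{proof}

\end{document}
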